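\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\im}{im}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title[Decomposition for Continuous Quivers of Type $A$]{A Short Proof of the Decomposition Theorem\\ for Continuous Quivers of Type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every pointwise finite-dimensional (pwf) representation of a continuous quiver of type $A$ is a direct sum of interval representations.
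Each nonzero vector determines an interval and extends to a morphism out of the corresponding interval representation.
Dually, each nonzero functional extends to a morphism into an interval representation.
A suitable vector and functional determine the same interval and so split off a summand.
The argument treats all orientations at once and uses only linear algebra and Zorn's lemma.
It assumes neither Gabriel's theorem nor the case of the straight orientation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{History}
By Gabriel's theorem \cite{Gabriel}, a finite-dimensional representation of a quiver of type $A_n$ is a direct sum of interval representations.
The same holds for pointwise finite-dimensional representations of the ordered real line, by Crawley-Boevey \cite{CB}, and of an infinite discrete zigzag, by Botnan \cite{Botnan}.
A proof for totally ordered sets had been sketched by Gabriel and Ro\u{\i}ter \cite[\S3.6]{GR}.

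A continuous quiver of type $A$ is a real line whose orientation reverses at each point of a closed discrete set.
Igusa, Rock, and Todorov introduced these quivers and proved the decomposition theorem for them \cite[\S2.4]{IRT}, recovering a theorem of Botnan and Crawley-Boevey on zigzag paths \cite{BCB}.
Hang and Mio proved decomposition theorems in which linear relations take the place of linear maps \cite{HM}.
Gan and Upegui Keagy gave an elementary proof that treats totally ordered sets, then zigzags with finitely many turns, and then zigzags with infinitely many \cite{GUK}.

\subsection*{Contributions}
We give a proof with no such stages.
Its core is the following statement, in which $M_I$ denotes the interval representation with support $I$.

\begin{thm}[Theorem \ref{thm:summand}]\label{thm:intro summand}
If $V$ is a pwf representation of a continuous quiver of type $A$ and $V(c)\neq 0$, then $V$ has a direct summand isomorphic to $M_I$ for some interval $I$ containing $c$.
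\end{thm}

To prove it we attach an interval $I(v)$ to each nonzero $v\in V(c)$ and show that $v$ extends to a morphism $M_{I(v)}\to V$ (Proposition \ref{prop:extend}).
Applied to the dual representation, the same proposition extends each nonzero functional $\varphi$ on $V(c)$ to a morphism $V\to M_{I(\varphi)}$.
An observation about two chains of subspaces (Lemma \ref{lem:pair}) provides $v$ and $\varphi$ with $\varphi(v)=1$ and $I(v)=I(\varphi)$.
The two morphisms then compose to the identity.
A known application of Zorn's lemma turns Theorem \ref{thm:intro summand} into the decomposition theorem of \cite{IRT}, for every field and every orientation.

\begin{thm}[Theorem \ref{thm:decomposition} and Corollary \ref{cor:indecomposables}]\label{thm:intro decomposition}
Every pwf representation of a continuous quiver of type $A$ is a direct sum of interval representations.
Up to isomorphism, the indecomposable pwf representations are exactly the $M_I$, and these are pairwise nonisomorphic.
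\end{thm}

The theorems are known; our contribution is the proof.
Section \ref{sec:relation} compares it with the earlier proofs and credits the ideas it shares with them.

\section{Continuous Quivers of Type $A$}

\noindent All vector spaces are over a fixed, arbitrary field $k$.

\subsection{The Quiver $A_\R$}
We recall the definition from \cite{IRT}, omitting the numbering of the sinks and sources, and isolate the two properties we use.

\begin{definition}\label{def:quiver}
Let $S\subset\R$ be a set, possibly empty, without accumulation points in $\R$.
Call the closures of the components of $\R\setminus S$ \underline{segments}.
Let $\preceq$ be a partial order on $\R$ that agrees alternately with $\leq$ and with $\geq$ on successive segments, and for which two points are comparable only if they lie in a common segment.
Then $A_\R=(\R,S,\preceq)$ is a \underline{continuous quiver of type $A$}.
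Reversing $\preceq$ gives another such quiver, $A_\R^{\mathrm{op}}$.
\end{definition}

The word ``comparable'' always refers to $\preceq$.
The words ``between'', ``monotone'', and ``interval'' refer to the usual order $\leq$.
``Between'' allows equality, and intervals are nonempty.

A \underline{walk} from $x$ to $y$ is a strictly monotone sequence $x=t_0,\ldots,t_n=y$, with $n\geq 0$, in which neighboring terms are comparable.
The following two properties hold.
\begin{itemize}
\item[(O1)] If $y\preceq x$ and $z$ is between $x$ and $y$, then $y\preceq z\preceq x$.
\item[(O2)] Every nonempty finite subset of $\R$ is contained in a walk from its least element to its greatest.
\end{itemize}
In (O1) all three points lie in one segment.
For (O2), adjoin the finitely many points of $S$ between the least and greatest elements.

\subsection{Representations of $A_\R$}

\begin{definition}
A \underline{representation} $V$ of $A_\R$ consists of vector spaces $V(x)$, for $x\in\R$, and linear maps $V(x,y):V(x)\to V(y)$, for $y\preceq x$, such that $V(x,x)$ is the identity and $V(y,z)V(x,y)=V(x,z)$.
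It is \underline{pointwise finite-dimensional}, or \underline{pwf}, if every $V(x)$ has finite dimension.
A \underline{morphism} $f:V\to W$ is a family of linear maps $f(x):V(x)\to W(x)$ such that $W(x,y)f(x)=f(y)V(x,y)$ whenever $y\preceq x$.
Kernels, images, and direct sums are formed pointwise.
\end{definition}

\begin{definition}
For an interval $I\subseteq\R$, set $M_I(x)=k$ if $x\in I$ and $M_I(x)=0$ if not.
For $y\preceq x$, let $M_I(x,y)$ be the identity if $x,y\in I$ and zero if not.
An \underline{interval representation} is a representation isomorphic to some $M_I$.
\end{definition}

The \underline{dual} of a pwf representation $V$ is the pwf representation $DV$ of $A_\R^{\mathrm{op}}$ with $DV(x)=V(x)^*$ and $DV(y,x)=V(x,y)^*$.
We identify $DDV$ with $V$, and $DM_I$ with the representation $M_I$ of $A_\R^{\mathrm{op}}$.

\begin{lemma}\label{lem:scalar}
Every endomorphism of $M_I$ is a scalar multiple of the identity.
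\end{lemma}
\begin{proof}
An endomorphism acts by a scalar at each point of $I$, and the scalars at comparable points agree.
By (O2), any two points of $I$ are joined by a walk, and this walk lies in $I$.
\end{proof}

\section{Decomposition of Pwf Representations}

Throughout this section $V$ is a pwf representation of $A_\R$ and $c$ is a point of $\R$.

\subsection{Filtrations}
We construct two chains of subspaces of $V(c)$, one from each side of $c$.

For comparable points $x,y$ and a subspace $W\subseteq V(x)$, define a subspace of $V(y)$ by
\[
T_{x,y}(W)=\begin{cases} V(x,y)(W) & \text{if } y\preceq x,\\ V(y,x)^{-1}(W) & \text{if } x\preceq y.\end{cases}
\]
For arbitrary $x,y$, define $T_{x,y}$ by composing these operations along a walk from $x$ to $y$.
By (O1), inserting a point into a walk only factors one of its linear maps as a composite of two, which does not change the result.
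Any two walks from $x$ to $y$ have a common refinement, so $T_{x,y}$ is well defined.
It preserves inclusions, and $T_{x,z}=T_{y,z}T_{x,y}$ whenever $y$ is between $x$ and $z$.

\begin{definition}\label{def:AZ}
For $t\in\R$, define subspaces of $V(c)$ by
\[
A_t=T_{t,c}(V(t)),\qquad Z_t=T_{t,c}(0).
\]
\end{definition}

These subspaces have a simple description in terms of vectors.
Take any walk $c=t_0,\ldots,t_n=t$.
A \underline{lift} of $v\in V(c)$ along this walk is a choice of $v_{t_i}\in V(t_i)$, with $v_c=v$, such that $V(x,y)v_x=v_y$ for all neighboring terms $y\preceq x$.
By the definitions of image and preimage, $v\in A_t$ if and only if $v$ has a lift, and $v\in Z_t$ if and only if $v$ has a lift with $v_t=0$.

\begin{lemma}\label{lem:filtration}
\leavevmode
\begin{enumerate}
\item If $s$ is between $c$ and $t$, then $Z_s\subseteq Z_t\subseteq A_t\subseteq A_s$.
\item If $s$ is between $c$ and $t$, and $t\preceq s$, then $A_t=A_s$.
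\item The corresponding subspaces for $DV$ are the annihilators $A_t(DV)=Z_t^\perp$ and $Z_t(DV)=A_t^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply $T_{s,c}$ to the inclusions $0\subseteq T_{t,s}(0)\subseteq T_{t,s}(V(t))\subseteq V(s)$.
If $t\preceq s$ the last of these is an equality, which gives (2).

A linear map $\alpha$ between finite-dimensional spaces satisfies
\[
\alpha(W)^\perp=(\alpha^*)^{-1}(W^\perp),\qquad \alpha^{-1}(U)^\perp=\alpha^*(U^\perp)
\]
for all subspaces $W$ of its source and $U$ of its target.
Applying this at each step of a walk, we see that the operation $T_{t,c}$ of $DV$ sends $W^\perp$ to $T_{t,c}(W)^\perp$.
Taking $W=0$ and $W=V(t)$ gives (3).
\end{proof}

By (1), each of the sets
\[
\mathcal L=\{A_t,Z_t : t\leq c\},\qquad \mathcal R=\{A_t,Z_t : t\geq c\}
\]
is totally ordered by inclusion.
Both are finite, since $\dim V(c)<\infty$, and both contain $Z_c=0$ and $A_c=V(c)$.

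\begin{lemma}\label{lem:pair}
If $V(c)\neq0$, there are $v\in V(c)$ and $\varphi\in V(c)^*$ such that $\varphi(v)=1$ and, for every $X\in\mathcal L\cup\mathcal R$,
\[
\varphi(X)=0\iff v\notin X.
\]
\end{lemma}
\begin{proof}
Let $L$ be the smallest nonzero member of $\mathcal L$, and let $R$ be the largest member of $\mathcal R$ that does not contain $L$.
Choose $v\in L\setminus R$, and choose $\varphi$ with $\varphi(v)=1$ and $\varphi(R)=0$.
If $v\in X$ then $\varphi(X)\neq0$.
If $v\notin X$ then $X$ does not contain $L$, so either $X=0$ (when $X\in\mathcal L$) or $X\subseteq R$ (when $X\in\mathcal R$).
In both cases $\varphi(X)=0$.
\end{proof}

\subsection{Extending a Vector}
We pass from finite walks to the whole line by means of a standard fact.

\begin{lemma}\label{lem:compact}
Consider a system of linear equations over $k$ in any set of unknowns, each equation involving only finitely many of them.
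If every finite subsystem has a solution, then so does the whole system.
\end{lemma}
\begin{proof}
Let $E$ be the vector space with the unknowns as a basis.
Write the equations as $\ell_j=b_j$, with $\ell_j\in E$ and $b_j\in k$.
A linear relation among the $\ell_j$ involves finitely many equations, which have a common solution, so the $b_j$ satisfy the same relation.
Hence $\ell_j\mapsto b_j$ defines a functional on the span of the $\ell_j$.
Extend it to $E$ and evaluate at the unknowns.
\end{proof}

\begin{definition}
The \underline{lifespan} of a nonzero vector $v\in V(c)$ is
\[
I(v)=\{t\in\R : v\in A_t \text{ and } v\notin Z_t\}.
\]
It contains $c$, and it is an interval by Lemma \ref{lem:filtration}(1).
\end{definition}

\begin{proposition}\label{prop:extend}
For each nonzero $v\in V(c)$ there is a morphism $f:M_{I(v)}\to V$ with $f(c)(1)=v$.
\end{proposition}
\begin{proof}
Write $I=I(v)$.
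We need vectors $v_x\in V(x)$, for $x\in\R$, such that
\begin{equation}\label{eq:system}
v_c=v,\qquad v_x=0\quad(x\notin I),\qquad V(x,y)v_x=v_y\quad(x\in I,\ y\preceq x).
\end{equation}
Then $f(x)(1)=v_x$, for $x\in I$, defines the morphism.
Once a basis of each $V(x)$ is chosen, \eqref{eq:system} is a system as in Lemma \ref{lem:compact}.
So it suffices to solve the equations whose points all lie in a given finite set $F$.
By (O2) we may enlarge $F$ to a walk containing $c$.

Let $c=t_0,\ldots,t_n$ be the points of $F$ on one side of $c$, in order, and let $t_m$ be the last of them in $I$.
\begin{itemize}
\item Suppose $m<n$ and $t_{m+1}\preceq t_m$.
Then $v\in A_{t_m}=A_{t_{m+1}}$ by Lemma \ref{lem:filtration}(2).
Since $t_{m+1}\notin I$, this forces $v\in Z_{t_{m+1}}$.
Choose a lift of $v$ along $t_0,\ldots,t_{m+1}$ that ends in $0$.
\item Otherwise, choose any lift of $v$ along $t_0,\ldots,t_m$. One exists because $v\in A_{t_m}$.
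\end{itemize}
Set $v_{t_i}=0$ for all $i>m$, and do the same on the other side of $c$.
The first two conditions of \eqref{eq:system} now hold on $F$, and the third holds when $x$ and $y$ are neighbors in $F$.

Now let $y\preceq x$ be any points of $F$ with $x\in I$, and let $x=x_0,\ldots,x_r=y$ be the points of $F$ from $x$ to $y$.
By (O1), $x_{i+1}\preceq x_i$ for each $i$.
If $x_i\in I$, we have just seen that $V(x_i,x_{i+1})v_{x_i}=v_{x_{i+1}}$.
If $x_i\notin I$ then $x_{i+1}\notin I$, because $I$ is an interval containing $x$, and the same equation reads $0=0$.
Composing gives $V(x,y)v_x=v_y$.
\end{proof}

\subsection{Interval Summands and Decomposition Theorem}
We now apply Proposition \ref{prop:extend} to both $V$ and $DV$.

\begin{theorem}\label{thm:summand}
If $V(c)\neq0$, then $V$ has a direct summand isomorphic to $M_I$ for some interval $I$ containing $c$.
\end{theorem}
\begin{proof}
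Choose $v$ and $\varphi$ as in Lemma \ref{lem:pair}, and put $I=I(v)$.
By Lemmas \ref{lem:filtration}(3) and \ref{lem:pair}, the lifespan of $\varphi\in DV(c)$ is
\[
I(\varphi)=\{t:\varphi(Z_t)=0,\ \varphi(A_t)\neq0\}=\{t: v\notin Z_t,\ v\in A_t\}=I.
\]
Proposition \ref{prop:extend} gives morphisms $f:M_I\to V$ and $DM_I\to DV$ that send $1$ to $v$ and to $\varphi$, respectively, at $c$.
The dual of the second is a morphism $g:V\to M_I$ with $g(c)=\varphi$.
At $c$ the composite $gf$ is multiplication by $\varphi(v)=1$, so $gf$ is the identity by Lemma \ref{lem:scalar}.
Therefore $V=\im f\oplus\ker g$ and $\im f\cong M_I$.
\end{proof}

The remaining step is the argument of \cite[\S3]{GUK}, which we include for completeness.

\begin{theorem}\label{thm:decomposition}
Every pwf representation $V$ of $A_\R$ is a direct sum of interval representations.
\end{theorem}
\begin{proof}
Consider the pairs $(\mathcal M,W)$, where $\mathcal M$ is a set of interval subrepresentations of $V$ and $W$ is a subrepresentation, such that
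\begin{equation}\label{eq:sum}
V=W\oplus\bigoplus_{M\in\mathcal M}M.
\end{equation}
One such pair is $(\emptyset,V)$.
Write $(\mathcal M,W)\leq(\mathcal M',W')$ if $\mathcal M\subseteq\mathcal M'$ and $W\supseteq W'$.

Given a nonempty chain of pairs $(\mathcal M_i,W_i)$, put $\mathcal M=\bigcup\mathcal M_i$ and $W=\bigcap W_i$.
Fix $x\in\R$ and choose $j$ with $\dim W_j(x)$ minimal.
Any larger pair $(\mathcal M_i,W_i)$ in the chain has $W_i(x)=W_j(x)$.
Counting dimensions in $V(x)$ then shows that the members of $\mathcal M_i\setminus\mathcal M_j$ vanish at $x$.
Thus $W(x)=W_j(x)$ and all members of $\mathcal M\setminus\mathcal M_j$ vanish at $x$, so \eqref{eq:sum} holds at $x$.
As $x$ was arbitrary, $(\mathcal M,W)$ is an upper bound for the chain.

By Zorn's lemma there is a maximal pair $(\mathcal M,W)$.
If $W\neq0$, Theorem \ref{thm:summand} gives $W=M\oplus W'$ with $M$ an interval representation, and $(\mathcal M\cup\{M\},W')$ is a strictly larger pair.
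Hence $W=0$.
\end{proof}

\begin{cor}\label{cor:indecomposables}
A pwf representation is indecomposable if and only if it is an interval representation.
Two indecomposable pwf representations are isomorphic if and only if they have the same support.
\end{cor}
\begin{proof}
By Lemma \ref{lem:scalar}, $M_I$ has no idempotent endomorphisms other than $0$ and $1$, so it is indecomposable.
The converse follows from Theorem \ref{thm:decomposition}.
The last statement holds because any representation isomorphic to $M_I$ is nonzero exactly on $I$.
\end{proof}

\begin{example}
The choice in Lemma \ref{lem:pair} matters, as a standard example shows (compare \cite[\S2]{CKK}).
Let $S=\{0\}$, with $x\preceq0$ for all $x$.
Let $V=M_{[-1,0]}\oplus M_{[0,1]}$ and $c=0$, and let $e_1,e_2$ be the evident basis of $V(0)$.
The vector $e_1+e_2$ has lifespan $[-1,1]$, but $M_{[-1,1]}$ is not a summand of $V$.
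Here $\mathcal L=\{0,ke_2,V(0)\}$ and $\mathcal R=\{0,ke_1,V(0)\}$.
The proof of Lemma \ref{lem:pair} selects $v=e_2$ and $\varphi=e_2^*$, up to scaling, and both have lifespan $[0,1]$.
\end{example}

\subsection{More on the Hypotheses}

\begin{remark}
The proof uses nothing about $(\R,\leq,\preceq)$ except that $\leq$ is a total order and $\preceq$ is a partial order satisfying (O1) and (O2).
It therefore applies word for word to any set with two such orders, an interval being a nonempty $\leq$-convex subset.
Taking the set to be $\{1,\ldots,n\}$ or $\Z$, with any orientation, gives Gabriel's theorem in type $A_n$ and Botnan's theorem \cite{Botnan}.
Taking $\preceq$ equal to $\leq$ gives the theorem for arbitrary totally ordered sets \cite[Theorem 1.2]{BCB}.
\end{remark}

\begin{remark}
Besides giving $DDV=V$, pointwise finiteness is used in three places.
It makes $\mathcal L$ and $\mathcal R$ finite, it lets us apply Lemma \ref{lem:compact} to \eqref{eq:system}, and it gives the upper bounds in Theorem \ref{thm:decomposition}.
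The theorem is false without it \cite[\S2.5]{IRT}.
\end{remark}

\subsection{Relation to Earlier Proofs}\label{sec:relation}

The proof of Igusa, Rock, and Todorov \cite{IRT} first describes the projective representations supported on one segment.
It glues decompositions using bases adapted to two filtrations, which are obtained from Gabriel's theorem.
It then treats the straight orientation and removes four kinds of summands in turn, according to how their supports meet $S$.
Those authors aim for an algorithmic proof.
Ours does not, and it uses the axiom of choice in Proposition \ref{prop:extend} and Theorem \ref{thm:decomposition}.

Botnan and Crawley-Boevey \cite{BCB} prove that decompositions into indecomposables exist, and then settle the totally ordered case.
Using these results and the $A_n$ theorem, they classify the middle exact representations of the plane.
The zigzag case follows by extending a representation from a path to the plane.

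The closest proof is that of Gan and Upegui Keagy \cite{GUK}, which develops the sketch in \cite{GR} and also needs only linear algebra and Zorn's lemma.
We use their reduction to a single summand.
For totally ordered sets they too work with two chains at one point, and with duality \cite[\S6]{GUK}.
In that case $\mathcal L$ and $\mathcal R$ are essentially their flags of kernels and images.
They construct a basis compatible with both flags, prove an inverse limit lemma, split the representation on each side of the point, and glue the splittings.
Zigzags then take four further sections \cite[\S\S7--10]{GUK}, in which finitely and infinitely many turns are treated separately.
In our proof, Lemma \ref{lem:pair} replaces the compatible basis and Lemma \ref{lem:compact} replaces the inverse limit lemma.
Nothing corresponds to the further sections: we never decompose a restriction of $V$, so no decomposition has to be carried past a sink or source, or out to infinity.

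The other ingredients also have precedents.
The subspaces $A_t$ and $Z_t$ come from the functorial filtration method of Gelfand and Ponomarev \cite{GP} and Ringel \cite{Ringel75}, which Crawley-Boevey used in \cite{CB}.
For finite zigzags, the two filtrations at a vertex appear in the work of Carlsson and de Silva \cite[\S5]{CdS}.
Hang and Mio \cite{HM} use linear relations to describe continuous zigzags.
Lemma \ref{lem:compact} is folklore, and Lemma \ref{lem:pair} is a weak form of the classical fact that two flags have a common basis.
Detecting a summand by a composite $M_I\to V\to M_I$ is standard; see for instance \cite[\S4]{CKK}.
Short proofs for finite zigzags, by other methods, are given in \cite{Ringel13,CKK}.
What we have not seen elsewhere is the use of Proposition \ref{prop:extend}, for an arbitrary vector and an arbitrary orientation, to produce both halves of the splitting.

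\end{document}
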